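\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Omn}{\mathcal O_{m,n}}
\newcommand{\Omnr}{\mathcal O^r_{m,n}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The C*-algebras of type $(m,n)$]{An elementary approach to the C*-algebras of dynamical systems of type $(m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L55}
\keywords{$(m,n)$-dynamical system, exact C*-algebra, partial action, free group, paradoxical decomposition}

\begin{document}

\begin{abstract}
For integers $m,n\ge2$, Ara, Exel and Katsura proved that the C*-algebra $\Omn$ is not exact, whereas its reduced version $\Omnr$ is exact, is not nuclear, and has no finite dimensional representations. We give a short, self-contained proof of this theorem. Its three negative assertions all follow from one operator inequality, which is proved by looking at the first letter of a reduced word. Topological freeness and property (SP) are also given direct proofs.
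\end{abstract}

\maketitle

\section{Introduction}

A dynamical system of type $(m,n)$ consists of two ways of cutting a space $X$ into copies of a space $Y$, one with $n$ pieces and the other with $m$ pieces. For $m=1$ the model is the one-sided shift, and the associated C*-algebra is a matrix algebra over a Cuntz algebra. Ara, Exel and Katsura \cite{AEK} attached two C*-algebras, $\Omn$ and $\Omnr$, to the universal system of type $(m,n)$. Their main conclusion is that, for $m,n\ge2$, the first is not exact, while the second is exact, is not nuclear, and has no nonzero finite dimensional representation.

Their proof passes through the C*-algebras of isotropy groups. For non-exactness they embed full cross-sectional algebras of Fell bundles in maximal tensor products, and then invoke Kirchberg's theorem on quotients of exact algebras and the non-exactness of full free group C*-algebras. Exactness of $\Omnr$ rests on tensor products of Fell bundles and on the theory of induced ideals over exact groups. That theory is used again, along with Powers' simplicity theorem, to exclude finite dimensional representations. The Fell bundle methods are presented in \cite[Chapter 25]{E}. Ara and Exel \cite{AE} extended the construction to separated graphs, and Lolk \cite{L} determined which of the resulting full algebras are exact, following \cite{AEK} for the obstruction.

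Here we work with the generators themselves. If a reduced word is multiplied on the left by each generator of a free group in turn, cancellation occurs at most once. This gives an inequality $D^*D\ge\frac18W\ot1$, with $W$ a projection (\ref{ineq}). Nuclearity of $\Omnr$ (\ref{nonnuc}), a finite dimensional representation of it (\ref{findim}), and exactness of $\Omn$ (\ref{nonexact}) would each produce a state vanishing on the left-hand side but not on the right. Exactness of $\Omnr$ (\ref{exact}) comes from averaging along rays in a tree. To cover the remaining structural results announced in \cite{AEK}, we also prove topological freeness (\ref{topfree}), by changing one branch of a configuration, and property (SP) (\ref{SP}). Everything is collected in Theorem (\ref{main}).

Besides basic facts on C*-tensor products, we use only the usual spatial form of a reduced crossed product and the residual finiteness of free groups. No result of \cite{AEK} is assumed, and nothing is assumed about exactness, nuclearity or simplicity of group C*-algebras. The general theorems of \cite{AEK} on Fell bundles, and the description of $\Omn$ as a full crossed product, are neither needed nor reproved.

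The ingredients have well known ancestors. Our inequality is a form, with operator coefficients, of the paradoxical decomposition of the free group, in the spirit of the $14\ep$ argument of Murray and von Neumann \cite{MvN}. The point in (\ref{fixed}) is an explicit version of the one in \cite[3.9]{AEK}. Playing the left regular representation against the right one, as in (\ref{nonnuc}), goes back to Takesaki and Lance, and also underlies \cite[6.2]{AEK}, where the idea is credited to Kirchberg. Tensoring a representation with its conjugate is a standard device for amenable traces \cite[Chapter 6]{BO}. The states in (\ref{nonexact}) are modelled on those of Wassermann \cite{W}. The averaging in (\ref{exact}) is the usual proof that free groups are exact (see \cite{O} and \cite[Chapter 5]{BO}), and the compression in (\ref{SP}) follows \cite{ELQ}.

\section{The algebras and the space of configurations}

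We fix positive integers $m$ and $n$. Tensor products of C*-algebras are minimal, and the standard basis of $\ell_2(I)$ is written $\{\ep_i\}_{i\in I}$. Recall that $A$ is \emph{exact} if, for every C*-algebra $B$ and closed ideal $J\subseteq B$, the kernel of $A\ot B\to A\ot(B/J)$ is $A\ot J$.

\begin{definition}
$\Omn$ is the universal unital C*-algebra generated by partial isometries $s_1,\dots,s_n,t_1,\dots,t_m$, with a common source projection $w$, which satisfy
\[
s_i^*s_{i'}=\delta_{ii'}w,\qquad t_j^*t_{j'}=\delta_{jj'}w,\qquad
\sum_i s_is_i^*=\sum_j t_jt_j^*=1-w, \tag{$\mathcal R$}
\]
and which are \emph{tame}: every product of them and their adjoints is a partial isometry.
\end{definition}

Operators induced by partial bijections of an orthonormal basis are always tame, since their products and adjoints are of the same kind.

Let $\F$ be the free group on $E=\{a_1,\dots,a_n,b_1,\dots,b_m\}$, whose elements we view as reduced words, and let $\lambda$ be its left regular representation.

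\begin{definition}
A \emph{configuration} is a set $\xi\subseteq\F$, containing $1$ and closed under taking initial segments, such that for each $g\in\xi$ the \emph{pattern} $\{x\in E\cup E^{-1}:gx\in\xi\}$ is either
\[
(\mathrm c_1)\ \ \{a_i,b_j\}\text{ for some $i$ and $j$},\qquad\text{or}\qquad(\mathrm c_2)\ \ E^{-1}.
\]
\end{definition}

The configurations form a compact subspace $\Omega$ of $\{0,1\}^{\F}$. Put $\Omega_g=\{\xi\in\Omega:g\in\xi\}$. The maps $\xi\mapsto g\xi$, from $\Omega_{g^{-1}}$ onto $\Omega_g$, form a partial action, and by definition $\Omnr=C(\Omega)\rtimes^r\F$.

Let $C(\Omega)$ act on $H=\ell_2(\Omega)$ by multiplication. Put $\sigma_g\ep_\xi=\ep_{g\xi}$ for $\xi\in\Omega_{g^{-1}}$, and $\sigma_g\ep_\xi=0$ otherwise. A covariant representation which is faithful on the coefficient algebra becomes, after tensoring with $\lambda$, a faithful representation of the reduced crossed product \cite[18.4]{E}. Thus
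\[
\Omnr=\overline{\operatorname{span}}\,\{f\sigma_g\ot\lambda_g: f\in C(\Omega),\ g\in\F\}\subseteq B(H)\ot C_r^*(\F).
\]

Let $Y$ be the set of configurations with pattern $(\mathrm c_2)$ at $1$. Then $\Omega_{e^{-1}}=Y$ for all $e\in E$, and each of the families $\{\Omega_{a_i}\}$ and $\{\Omega_{b_j}\}$ partitions $\Omega\setminus Y$. So the $\sigma_{a_i}$ and $\sigma_{b_j}$ satisfy $(\mathcal R)$ with source projection $1_Y$. Consequently $(\mathcal R)$ also holds for the following elements of $\Omnr$:
\[
\tilde s_i=\sigma_{a_i}\ot\lambda_{a_i},\qquad \tilde t_j=\sigma_{b_j}\ot\lambda_{b_j},\qquad \tilde w=1_Y\ot1 .
\]

\begin{lemma}\label{fixed}
If $m,n\ge2$, there is $\omega\in Y$ with $a_1\omega=b_1\omega$ and $a_2\omega=b_2\omega$.
\end{lemma}

\begin{proof}
Put $a_1'=b_1$ and $b_1'=a_1$, and put $a_i'=b_2$ and $b_j'=a_2$ for $i,j\ge2$. Let $\omega$ consist of the initial segments of all reduced words of the form
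\[
e_1^{-1}e_1'\,e_2^{-1}e_2'\cdots e_l^{-1}e_l'\qquad(e_1,\dots,e_l\in E).
\]
The pattern is $(\mathrm c_2)$ at words of even length and $(\mathrm c_1)$ at words of odd length, so $\omega\in Y$. Write $\omega_e$ for the set of words in $\omega$ which do not begin with $e^{-1}$. The remaining words form the set $\{e^{-1}\}\cup e^{-1}e'\omega_{e'}$, so
\[
e\omega=\{1\}\cup e\omega_e\cup e'\omega_{e'}.
\]
For $i=1,2$, the right-hand side is the same for $e=a_i$ as for $e=b_i$.
\end{proof}

\section{A paradoxical inequality}

The next lemma is the only place where non-amenability enters.

\begin{lemma}\label{ineq}
Let $2\le k\le\min(m,n)$. Let $W$ be a projection in a C*-algebra $A$, and let $S_1,\dots,S_k,T_1,\dots,T_k\in A$ satisfy $S_i^*S_j=T_i^*T_j=\delta_{ij}W$. Then
\[
D=\sum_{i=1}^k\big(S_i\ot\lambda_{a_i}-T_i\ot\lambda_{b_i}\big)\in A\ot C_r^*(\F)
\]
satisfies $D^*D\ge\frac18\,W\ot1$.
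\end{lemma}

\begin{proof}
Represent $A$ faithfully on a Hilbert space. Put $U=\sum_iS_i\ot\lambda_{a_i}$ and $V=\sum_iT_i\ot\lambda_{b_i}$, so that $U^*U=V^*V=kW\ot1$. Let $\Gamma$ be the set of words beginning with one of $a_1,\dots,a_k$, let $P$ be the projection onto $\ell_2(\Gamma)$, and let $Q=1\ot P$. Then
\[
U^*QU-V^*QV=W\ot\sum_{i=1}^k\big(\lambda_{a_i}^*P\lambda_{a_i}-\lambda_{b_i}^*P\lambda_{b_i}\big).
\]
The last sum is a diagonal operator, whose entry at $g$ is
\[
\#\{i\le k:a_ig\in\Gamma\}-\#\{i\le k:b_ig\in\Gamma\}.
\]
This is at least $k-1$, because cancellation occurs in at most one of the $2k$ products. For $\eta$ in the range of $W\ot1$ we therefore have
\[
(k-1)\|\eta\|^2\le\|QU\eta\|^2-\|QV\eta\|^2\le2\sqrt k\,\|\eta\|\,\|D\eta\|.
\]
Since $D=D(W\ot1)$ and $(k-1)^2/(4k)\ge1/8$, the result follows.
\end{proof}

\section{Three consequences of the inequality}

We begin with the reduced algebra, where a single vector will do.

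\begin{proposition}\label{nonnuc}
If $m,n\ge2$, then $\Omnr$ is not nuclear.
\end{proposition}

\begin{proof}
Apply (\ref{ineq}) with $k=2$, $A=\Omnr$, $S_i=\tilde s_i$, $T_i=\tilde t_i$ and $W=\tilde w$. Let $\rho$ be the right regular representation of $\F$. Then $\lambda_g\mapsto1\ot\rho_g$ is a representation of $C_r^*(\F)$ on $H\ot\ell_2(\F)$ which commutes with $\Omnr$. If $\Omnr$ were nuclear, we would obtain a representation of $\Omnr\ot C_r^*(\F)$ in which $D$ acts as
\[
\sum_{i=1}^2\big(\sigma_{a_i}\ot\lambda_{a_i}\rho_{a_i}-\sigma_{b_i}\ot\lambda_{b_i}\rho_{b_i}\big).
\]
By (\ref{fixed}) this operator kills $\ep_\omega\ot\ep_1$, a vector fixed by $\tilde w$. This contradicts (\ref{ineq}).
\end{proof}

\begin{proposition}\label{findim}
Unless $m=n=1$, every finite dimensional representation of $\Omnr$ is zero.
\end{proposition}

\begin{proof}
Otherwise there is a unital $*$-homomorphism $\pi:\Omnr\to M_d$ with $d\ge1$. Taking traces in $(\mathcal R)$ gives
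\[
d=(n+1)\operatorname{rank}\pi(\tilde w)=(m+1)\operatorname{rank}\pi(\tilde w),
\]
so $\pi(\tilde w)\neq0$ and $m=n\ge2$. Apply (\ref{ineq}) with $k=n$, $A=B(H)\ot M_d$, and
\[
S_i=\sigma_{a_i}\ot\overline{\pi(\tilde s_i)},\qquad
T_i=\sigma_{b_i}\ot\overline{\pi(\tilde t_i)},\qquad
W=1_Y\ot\overline{\pi(\tilde w)},
\]
the bar denoting entrywise conjugation. After interchanging the last two tensor factors, we get the following inequality in $\Omnr\ot M_d$:
\[
D^*D\ge\tfrac18\,\tilde w\ot\overline{\pi(\tilde w)},\quad\text{where}\quad
D=\sum_{i=1}^n\big(\tilde s_i\ot\overline{\pi(\tilde s_i)}-\tilde t_i\ot\overline{\pi(\tilde t_i)}\big).
\]
Represent this algebra on the Hilbert--Schmidt space $M_d$ by $(x\ot\bar y)\eta=\pi(x)\eta y^*$. Then $D$ sends the identity matrix to $\pi\big(\sum_i\tilde s_i\tilde s_i^*-\sum_i\tilde t_i\tilde t_i^*\big)=0$, while $\tilde w\ot\overline{\pi(\tilde w)}$ sends it to $\pi(\tilde w)\ne0$. This is a contradiction.
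\end{proof}

For the full algebra we use one vector for each of a sequence of finite quotients of $\F$.

\begin{theorem}\label{nonexact}
The algebra $\Omn$ fails to be exact whenever $m,n\ge2$.
\end{theorem}

\begin{proof}
Choose a decreasing sequence of finite index normal subgroups of $\F$ with trivial intersection, and call the quotients $G_\nu$. Let $u_\nu$ be the representation of $\F$ on $\ell_2(G_\nu)$ by left translation, and let $\tr_\nu$ be the normalized trace on $B(\ell_2(G_\nu))$. Let $B\subseteq\prod_\nu B(\ell_2(G_\nu))$ be the C*-algebra generated by the unitaries $u(g)=(u_\nu(g))_\nu$.

For $g\ne1$ the numbers $\tr_\nu(u_\nu(g))$ are eventually zero. So $y\mapsto\lim_\nu\tr_\nu(y_\nu)$ is a well defined state on $B$, and its GNS representation is a surjection $q:B\to C_r^*(\F)$ with $q(u(g))=\lambda_g$. Every $y$ in $J=\ker q$ satisfies $\tr_\nu(y_\nu^*y_\nu)\to0$.

The operators $\sigma_e\ot u_\nu(e)$, for $e\in E$, satisfy $(\mathcal R)$ and are induced by partial bijections of $\Omega\times G_\nu$. Hence they define a representation $\pi_\nu$ of $\Omn$. Let $\Omn\ot B$ act on $H\ot\ell_2(G_\nu)\ot\ell_2(G_\nu)$ by $x\ot y\mapsto\pi_\nu(x)\ot y_\nu$, and let $\varphi_\nu$ be the state given by the unit vector
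\[
\zeta_\nu=|G_\nu|^{-1/2}\sum_{h\in G_\nu}\ep_\omega\ot\ep_h\ot\ep_h .
\]
Let $\varphi$ be a weak* cluster point of these states. It vanishes on $\Omn\ot J$, because
\[
|\varphi_\nu(x\ot y)|\le\|x\|\,\|(1\ot1\ot y_\nu)\zeta_\nu\|=\|x\|\tr_\nu(y_\nu^*y_\nu)^{1/2}.
\]
Now $u_\nu(g)\ot u_\nu(g)$ fixes $\sum_h\ep_h\ot\ep_h$. So by (\ref{fixed}) the element
\[
D_0=\sum_{i=1}^2\big(s_i\ot u(a_i)-t_i\ot u(b_i)\big)
\]
kills every $\zeta_\nu$, while $w\ot1$ fixes it. Thus $\varphi(D_0^*D_0)=0$ and $\varphi(w\ot1)=1$.

If $\Omn$ were exact, $\varphi$ would descend to a state on $\Omn\ot C_r^*(\F)$. This state would violate (\ref{ineq}) for $k=2$, $S_i=s_i$, $T_i=t_i$ and $W=w$, since then $D=(\mathrm{id}\ot q)(D_0)$.
\end{proof}

\begin{remark}
A reader who grants, as in \cite{AEK}, that $C^*(\F_2)$ is not exact and that exactness passes to subalgebras and quotients, needs only (\ref{fixed}) here. Let $z_1,z_2$ be the canonical generators of $C^*(\F_2)\subseteq B(K)$. Represent $\Omn$ by sending $s_i$ to $\sigma_{a_i}\ot z_i$ for $i=1,2$, and each other generator to the corresponding $\sigma_e\ot1$. For $i=1,2$, the subspace $\ep_\omega\ot K$ reduces $t_i^*s_i$, which acts there as $z_i$. So $C^*(\F_2)$ is a quotient of a subalgebra of $\Omn$.
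\end{remark}

\section{Exactness of the reduced algebra}

We now approximate the inclusion of $\Omnr$ in $\mathcal L=B(\ell_2(\Omega\times\F))$ through matrices of bounded size.

\begin{proposition}\label{exact}
$\Omnr$ is exact for all $m,n\ge1$.
\end{proposition}

\begin{proof}
Fix an end of the tree with vertex set $\F$ and edges $\{h,eh\}$, $e\in E$. Given $k\ge1$, let $K_h$ be the set of the first $k$ vertices on the ray from $h$ to that end. Moving $h$ along an edge replaces one element of $K_h$, so $|K_h\cap K_{gh}|\ge k-|g|$. The set $L_z=\{h:z\in K_h\}$ lies in the ball of radius $k$ about $z$, so $|L_z|\le N$ with $N$ independent of $z$. The projections $P_z$ onto $\ell_2(\Omega\times L_z)$ satisfy $\sum_zP_z=k$ strongly.

Partition $\Omega\times L_z$ according to the value of the set $h^{-1}\xi$ at the point $(\xi,h)$. Each class has at most $N$ points. The operator $f\sigma_g\ot\lambda_g$ sends $\ep_{(\xi,h)}$ to zero or to a multiple of $\ep_{(g\xi,gh)}$, and $(gh)^{-1}g\xi=h^{-1}\xi$. Hence $P_z\Omnr P_z$ lies in the algebra $\mathcal M_z$ of block diagonal operators for this partition. The product $\mathcal M=\prod_z\mathcal M_z$ has the form $\bigoplus_{j\le N}M_j(\ell_\infty(I_j))$, and is therefore exact.

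Consider the unital completely positive maps
\[
\Phi_k:x\in\Omnr\mapsto(P_zxP_z)_z\in\mathcal M,\qquad
\Psi_k:(y_z)_z\in\mathcal M\mapsto\frac1k\sum_zy_z\in\mathcal L.
\]
For $x=f\sigma_g\ot\lambda_g$ we have $\Psi_k\Phi_k(x)\ep_{(\xi,h)}=k^{-1}|K_h\cap K_{gh}|\,x\ep_{(\xi,h)}$. The vectors $x\ep_{(\xi,h)}$ are pairwise orthogonal, so
\[
\|\Psi_k\Phi_k(x)-x\|\le\|f\|\,|g|/k.
\]
It follows that $\Psi_k\Phi_k(x)\to x$ for every $x\in\Omnr$.

Finally, let $J$ be an ideal in a C*-algebra $B$, and let $x$ be in the kernel of $\Omnr\ot B\to\Omnr\ot(B/J)$. Exactness of $\mathcal M$ gives $(\Phi_k\ot\mathrm{id})(x)\in\mathcal M\ot J$, whence $x=\lim_k(\Psi_k\Phi_k\ot\mathrm{id})(x)\in\mathcal L\ot J$. If $(v_\alpha)$ is an approximate unit for $J$, then $x=\lim_\alpha x(1\ot v_\alpha)\in\Omnr\ot J$.
\end{proof}

\section{Topological freeness and small projections}

The partial action on $\Omega$ is \emph{topologically free} if the closed set $\{\xi\in\Omega:g\xi=\xi\}$ has empty interior for each $g\ne1$.

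\begin{proposition}\label{topfree}
Topological freeness holds whenever $m,n\ge2$.
\end{proposition}

\begin{proof}
Let $g\neq1$, $\xi\in\Omega$ and $R\ge|g|$. It suffices to find $\xi'\in\Omega$, with the same words of length at most $R$ as $\xi$, such that $g$ does not fix both $\xi$ and $\xi'$.

The two patterns show that every word in $\xi$ can be prolonged within $\xi$, and that its letters lie alternately in $E$ and $E^{-1}$. Pick $c\in\xi$ with $|c|>R$ and last letter in $E^{-1}$. The pattern at $c$ is $(\mathrm c_1)$, so $c$ has a unique one-letter prolongation $ce\in\xi$, and $e\in E$. Choose $d\in E\setminus\{e\}$ so that $d$ and $e$ are both $a$'s or both $b$'s. Remove from $\xi$ the words beginning with $ce$ and add the set $cd\,\omega_d$, with $\omega_d$ as in the proof of (\ref{fixed}). The result $\xi'$ is a configuration: the pattern at $c$ is still $(\mathrm c_1)$, and every other pattern is copied from $\xi$ or $\omega$.

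The symmetric difference of $\xi$ and $\xi'$ contains $ce$, and all its words begin with $c$. If $g$ fixed both configurations, then $g^lce$ would begin with $c$ for every $l\in\mathbb Z$. Write $g=hg_0h^{-1}$ without cancellation, with $g_0$ cyclically reduced. For large $l$, the word $g^lce$ begins with $hg_0$, and $g^{-l}ce$ begins with $hg_0^{-1}$. These two segments have the same length, which is less than $|c|$, so they coincide. Then $g_0^2=1$, contradicting $g\ne1$.
\end{proof}

\begin{proposition}\label{SP}
Let $m,n\ge2$, and let $x\in\Omnr$ be positive and nonzero. Then $z^*xz$ is a nonzero projection in $C(\Omega)$ for some $z\in\Omnr$. In particular $\Omnr$ has property \textup{(SP)}: each of its nonzero hereditary subalgebras contains a nonzero projection.
\end{proposition}

\begin{proof}
Applying the canonical faithful trace of $C_r^*(\F)$ to the second tensor factor gives a faithful conditional expectation $\mathcal E:\Omnr\to C(\Omega)$. We may assume $\|\mathcal E(x)\|=1$. Choose a finite sum $y=\sum_{g\in S}f_g\sigma_g\ot\lambda_g$ with $\|x-y\|<1/3$.

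By (\ref{topfree}), the open set where $\mathcal E(x)>2/3$ contains a point fixed by no $g\in S\setminus\{1\}$. It therefore contains a nonempty clopen set $Z$ with $gZ\cap Z=\emptyset$ for all these $g$. For $p=1_Z$ we have $pyp=p\,\mathcal E(y)$, so
\[
\|pxp-p\|\le\|x-y\|+\|\mathcal E(y-x)\|+\|p\,\mathcal E(x)-p\|<1.
\]
Thus $pxp$ is invertible in $p\Omnr p$, and $z=(pxp)^{-1/2}$ satisfies $z^*xz=p$. The nonzero projection $x^{1/2}zz^*x^{1/2}$ lies in the hereditary subalgebra generated by $x$.
\end{proof}

Sections 4, 5 and 6 together establish the theorem of Ara, Exel and Katsura.

\begin{theorem}\label{main}
Let $m,n\ge2$. Then:
\begin{enumerate}
\item[(i)] $\Omn$ is not exact;
\item[(ii)] $\Omnr$ is exact, hence not isomorphic to $\Omn$, and it is not nuclear;
\item[(iii)] every finite dimensional representation of $\Omnr$ is zero;
\item[(iv)] the partial action of $\F$ on $\Omega$ is topologically free, and $\Omnr$ has property \textup{(SP)}.
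\end{enumerate}
\end{theorem}

\end{document}
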